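# How stable can rewiring make a network? The optimal coupling threshold for prescribed degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Small, Judd and Stemler showed that a network of stable one-dimensional systems loses stability at coupling $\epsilon_c=1/\mu$, where $-\mu$ is the least adjacency eigenvalue. They observed numerically that assortative rewiring raises this threshold. We determine how far any degree-preserving rewiring can raise it. For scale-free degrees with exponent $\tau$, we find the least possible $\mu$ to within a factor $1+o(1)$. It is asymptotic to the square root of the largest degree when $2<\tau<3$, and to a constant times $N^{1/(\tau-1)^2}$ when $\tau\ge3$. For degrees sampled from any law with finite mean, we give a necessary and sufficient condition for the best threshold to stay away from zero as the size $N$ grows. Lognormal tails are the borderline case. We also show that, for scale-free degrees with $\tau\ne4$, the assortativity coefficient places no asymptotic restriction on stability.

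## I. Introduction

This paper asks how much coupling a network can tolerate if we may choose its links but not its degrees. Small, Judd and Stemler [1] identified the critical coupling of a given network as $1/\mu$. The same eigenvalue governs equilibria in network games [2]. In simulations, the authors of [1] found that assortative link exchange lowers $\mu$. They also reported an upper envelope for the leading eigenvalue that appeared linear in the assortativity, which they left unexplained. Repeated link exchange can reach every network with the given degrees [3], so the limit of the method is the minimum of $\mu$ over all such networks.

Earlier work approaches this minimum from several sides. Van Mieghem et al. [4] studied the effect of rewiring on spectra, and Bıyıkoğlu and Leydold [5] described the graphs of given degrees with greatest spectral radius. Extreme eigenvalues have been computed for preferential attachment [6] and for random Jacobians [7], and stability independent of size has been obtained from predator–prey sign patterns [8]. In graph theory, a small $\mu$ is known to force large cliques, from Hoffman's work (surveyed in [9]) to the recent theorem of Jin, Milojević, Tomon and Zhang [10]. Conversely, clique decompositions bound $\mu$ from above [11]. We know of no earlier determination of the optimum, or of its order of growth, for scale-free degrees.

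The benchmark is $\sqrt{d_1}$, where $d_1$ is the largest degree. A hub with no links among its neighbours forces $\mu\ge\sqrt{d_1}$. We show that rewiring gains nothing asymptotically on this benchmark when $\tau<3$, a constant factor when $\tau=3$, and a power of $N$ when $\tau>3$.

Section II sets up the tools. Section III finds the range of $\mu$ and its relation to assortativity. Section IV contains the main results: the sharp optimum for scale-free degrees (Theorem 2) and the criterion for stability independent of size (Theorem 3).

## II. Networks and bounds

We describe in turn the degree sequences, the constraint that stability puts on a network, and three ways of placing links.

### A. Structure

Networks are simple undirected graphs on $[N]=\{1,\dots,N\}$, with prescribed degrees $d_1\ge\dots\ge d_N\ge1$. A *realization* is a network with exactly these degrees. For a graph $G$ with adjacency matrix $A$, write
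$$\mu(G)=-\lambda_{\min}(A),\qquad \mu^*=\min_{\text{realizations }G}\mu(G),\qquad V_k=\sum_{i\le\min(k,N)}d_i .$$
We set $\mu^*=\infty$ if there is no realization. The assortativity of a realization is
$$r(G)=\frac{X(G)-X_0}{\sum_u d_u^3-X_0},\qquad X(G)=\sum_{u,v}A_{uv}d_ud_v,\qquad X_0=\frac{(\sum_ud_u^2)^2}{V_N}.$$

For $\tau>2$ and a constant $c_0>0$, put
$$\beta=\frac1{\tau-1},\qquad \gamma=\min\{\beta,\tfrac12\},\qquad L=c_0N^\beta .$$
A family of realizable sequences is *scale-free* if, as $N\to\infty$:

- **(S1)** $d_i\asymp(N/i)^\beta$, uniformly in $i\le N$.
- **(S2)** $d_j/L$ has a limit $a_j$ for each fixed $j$.
- **(S3)** $i^\beta d_i/L\to1$ whenever $i\to\infty$ and $i=o(N)$.

By (S1), $V_k\asymp kd_k$ for $k\le N$, and $V_k=o(N)$ when $k=o(N)$. One example is $d_i=\lceil Li^{-\beta}\rceil$, with $a_j=j^{-\beta}$. Here and below, if the degree sum is odd we add one to a smallest entry and reorder.

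We also consider $N$ independent copies of a positive integer variable $D$ with finite mean and tail $\Psi(t)=\Pr(D\ge t)$. Let $\Gamma_i$ be the arrival times of a unit Poisson process and let $Y_i=\Gamma_i/\Gamma_{N+1}$. The ordered sample can be represented by the rule that $d_i\ge t$ exactly when $Y_i\le\Psi(t)$. By the strong law, almost surely there is a finite $R$ with
$$\frac{i}{RN}\le Y_i\le\frac{Ri}{N}\qquad\text{for all } i\le N \text{ and all } N. \tag{1}$$
If $\Psi(t)\sim(c_0/t)^{\tau-1}$, then (S1)–(S3) hold almost surely, with $a_j=\Gamma_j^{-\beta}$.

All these sequences are realizable for large $N$. Indeed, $V_N=O(N)$ and $V_{\lfloor\eta N\rfloor}\le N/2$ for some fixed $\eta\in(0,\frac12)$. Hence $V_k\le N-k$ for $k\le\eta N$, and $V_k\le k(k-1)$ for $k>\eta N$. The Erdős–Gallai conditions $V_k\le k(k-1)+\sum_{i>k}\min(k,d_i)$ follow.

### B. Dynamics

The system of [1] is $z'=(I+\epsilon A)\Phi(z)$, where $\Phi(z)_i=\phi(z_i)$ and $\phi$ is scalar. Suppose every $z_i$ is a zero of $\phi$ with $\phi'(z_i)<0$. The Jacobian is then $-(I+\epsilon A)P$ with $P$ positive and diagonal, and it is similar to $-P^{1/2}(I+\epsilon A)P^{1/2}$. The fixed point is therefore stable for $0<\epsilon<1/\mu(G)$ and unstable for $\epsilon>1/\mu(G)$. The best threshold available with given degrees is $1/\mu^*$.

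We use three standard facts.

1. If $G$ is the link-disjoint union of $F$ and $F'$, then $\mu(G)\le\mu(F)+\mu(F')$. Also, $|\mu(G)-\mu(F)|$ is at most the largest degree of $F'$.
2. Passing to an induced subgraph cannot increase $\mu$.
3. If the links are partitioned into cliques, with at most $k$ cliques through any node, then $\mu\le k$ [11].

For $\lambda>0$ and sets $S_1,\dots,S_h$ of nodes, define the $h\times h$ matrix
$$M_\lambda(S)_{ij}=\sum_{u\in S_i\cap S_j}\frac1{d_u+\lambda}.$$

**Lemma 1.** *Let $G$ be a realization, let $\lambda\ge\mu(G)$, and for $j\le h$ let $S_j$ be the set of neighbours of $j$ outside $[h]$. Then $\|M_\lambda(S)\|\le\lambda+h-1$.*

*Proof.* Put $B=A+\lambda I$ and $E=\operatorname{diag}(d_u+\lambda)$. Then $0\preceq B\preceq E$, because $E-B$ is the graph Laplacian. The eigenvalues of $E^{-1/2}BE^{-1/2}$ thus lie in $[0,1]$, which gives $BE^{-1}B\preceq B$. For $x$ supported on $[h]$,
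$$x^TM_\lambda(S)x=\sum_{u>h}\frac{(Bx)_u^2}{d_u+\lambda}\le x^TBx\le(\lambda+h-1)|x|^2.\qquad\square$$

Taking $h=1$, we see that if at most $d_1/2$ nodes have degree $t$ or more, then
$$\mu^*(\mu^*+t)\ge d_1/2. \tag{2}$$

### C. Links

The first construction completes a partial network by a standard switching argument. It requires enough links away from the hubs, in the sense that
$$V_N>4V_\ell+4d_{p+1}^2 . \tag{3}$$
This condition forces $\ell<N$.

**Lemma 2.** *Assume (3), and let $G_0$ be a realization. Let $F$ be a graph on a set $W\supseteq[p]$ with $|W|\le\ell$. Suppose $\deg_F(u)\le d_u$ for all $u\in W$, with equality on $[p]$. Then some realization $G$ induces $F$ on $W$, contains all but at most $2V_\ell$ links of $G_0$, and satisfies $|\mu(G)-\mu(F)|\le d_{p+1}$.*

*Proof.* Write $T=d_{p+1}$. Start with $F$ together with the links of $G_0$ that avoid $W$, which we call *old*. There are at least $V_N/2-V_\ell$ old links. The total degree deficit is even and at most $2V_\ell$, and every deficient node has $d_u\le T$.

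Choose two units of deficit, at nodes $u$ and $v$, possibly equal. Their closed neighbourhoods contain at most $2T$ nodes in all, and so meet at most $2T^2$ old links. Choose an old link $xy$ that avoids both neighbourhoods, and replace it by $ux$ and $vy$. At most $V_\ell$ such steps are needed, so by (3) a suitable old link always remains.

No step adds a link inside $W$. The links outside $F$ avoid $[p]$, so they form a graph of maximum degree at most $T$. Fact 1 completes the proof. $\square$

The second construction gives each remaining high-degree node its own cliques.

**Lemma 3.** *Let the degrees be realizable, and let $0\le h\le\min(b,p)$. Let $F$ be a graph on $[b]$ with $\deg_F(u)\le d_u$, and with equality on $[h]$. Assume (3) with $\ell=b+p+V_p$, and put*
$$K=\max_{h<i\le p}\ \min\Big\{\sqrt{d_i},\ \frac{d_i}{d_{b+i+V_i}}\Big\},$$
*with $K=0$ if $h=p$. Then some realization $G$ induces $F$ on $[b]$ and satisfies*
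$$\mu(G)\le\mu(F)+3K+2+d_{p+1}.$$

*Proof.* Treat $i=h+1,\dots,p$ in order. If node $i$ currently lacks $\delta_i$ links, take as its *children* the first $\delta_i$ nodes with label above $\max(b,i)$ that have not yet been children. These nodes are still isolated. Their labels are at most $b+i+V_i$, so their prescribed degrees are at least $s_i=d_{b+i+V_i}$.

- If $d_i/s_i\le\sqrt{d_i}$, split the children into $\lceil\delta_i/s_i\rceil\le K+1$ groups of size at most $s_i$. Make each group, together with $i$, a clique.
- Otherwise, just join $i$ to its children. In this case there are at most $d_i\le K^2$ of them.

No prescribed degree is exceeded, and every node of $[p]$ ends with its full degree.

A node is a child at most once, so it lies in at most $K+2$ of the new cliques. The links of the second kind have adjacency matrix $H+H^T$, where $H$ records the parent–child pairs. The matrix $HH^T$ is diagonal with entries at most $K^2$, so $\|H+H^T\|\le2K$. By Facts 1 and 3, the new links raise $\mu$ by at most $3K+2$. Now apply Lemma 2 with $W=[\ell]$. $\square$

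The third construction shows that Lemma 1 can be attained at the largest hubs, up to a logarithmic error.

**Lemma 4.** *Let $h\ge1$, and let $S_1,\dots,S_h\subseteq\{h+1,\dots,b\}$ have sizes $|S_j|=d_j$. Suppose $d_b\ge h$ and $\|M_\lambda(S)\|\le\lambda$. Then there is a graph $F$ on $[b]$ with $\deg_F(u)\le d_u$, with equality on $[h]$, such that*
$$\mu(F)\le\nu:=\lambda+h2^h(1+\log d_1).$$

*Proof.* Join each $j\le h$ to all of $S_j$. For nonempty $\sigma\subseteq[h]$, let $U_\sigma$ be the set of nodes that lie in exactly the sets $S_j$ with $j\in\sigma$. List $U_\sigma$ by increasing label and cut it into consecutive groups $Q_1,Q_2,\dots$ as follows. The size $s_k$ of $Q_k$ is the largest $s$ such that the next $s$ nodes all have prescribed degree at least $s+h-1$. Make each group a clique. No prescribed degree is exceeded.

By maximality, every $u\in Q_{k+1}$ has $d_u\le s_k+h-1$. Hence $s_{k+1}\le s_k$ and $d_u+\lambda\le s_k-1+\nu$. Taking $s_{k+1}=0$ after the last group, we get
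$$\frac{s_k}{s_k-1+\nu}\le\sum_{u\in Q_{k+1}}\frac1{d_u+\lambda}+\frac{s_k-s_{k+1}}{s_k}.$$
The last terms sum over $k$ to at most $\sum_{t\le s_1}1/t\le1+\log d_1$.

Now consider $A_F+\nu I$. Its diagonal block on a group of size $s$ is $J+(\nu-1)I$, where $J$ is the all-ones matrix. This block is positive definite, and the entries of its inverse sum to $s/(s-1+\nu)$. Eliminating all the groups leaves on $[h]$ the Schur complement
$$\nu I-\sum_\sigma\sum_{Q\subseteq U_\sigma}\frac{|Q|}{|Q|-1+\nu}\mathbf 1_\sigma\mathbf 1_\sigma^T
\ \succeq\ \nu I-M_\lambda(S)-(1+\log d_1)\sum_\sigma\mathbf 1_\sigma\mathbf 1_\sigma^T\ \succeq\ 0 .$$
Thus $A_F+\nu I\succeq0$. $\square$

These networks need not be connected. If $d_N\ge2$, this is easily repaired. Choose a link $u_kv_k$ on a cycle in each component, and replace these links cyclically by $v_ku_{k+1}$. The result is connected, and $\mu$ changes by at most $2$. The theorems below therefore hold for connected networks too whenever the minimum degree is at least two.

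## III. Assortativity and the range of stability

We first find the two extremes of $\mu$, and then show that assortativity does not distinguish them. Only (S1) is needed here.

**Theorem 1.** *Let the degrees be scale-free.*

*(i) We have $\mu^*\asymp N^{\beta\gamma}$, while the largest value of $\mu$ over all realizations has order $N^{1/\tau}$.*

*(ii) Given any realizations $G_0$ and $G_1$, there is a realization $G$ that differs from $G_0$ in $o(N)$ links and has $\mu(G)\sim\mu(G_1)$. If $\tau\ne4$, then also $r(G)=r(G_0)+o(1)$.*

*Proof.* Take $p=\lfloor N/\log N\rfloor$. Then $d_{p+1}=O(\log N)$, and (3) holds for large $N$ whenever $\ell=o(N)$.

*The minimum.* By (S1), inequality (2) applies with $t$ a large constant times $N^{\beta(1-\beta)}$. It shows that $\mu^*$ is at least a constant times $\min\{N^{\beta/2},N^{\beta^2}\}=N^{\beta\gamma}$.

For the converse, let $h$ be fixed and $b\le h+V_h$. For $h<i\le p$ we have $b+i+V_i\le4V_i=O(id_i)$. By (S1), $d_{b+i+V_i}$ is then at least a constant times $d_i^{1-\beta}$. In Lemma 3 this gives
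$$K\le C_1d_{h+1}^{\,\gamma}\le C_2(h+1)^{-\beta\gamma}L^\gamma, \tag{4}$$
with constants independent of $h$. Taking $h=b=0$ yields $\mu^*=O(N^{\beta\gamma})$.

*The maximum.* Let $q=\lceil N^{1/\tau}\rceil$, so that $d_q\asymp q$ and $V_q\asymp q^2$. The links that meet $[q]$ have an adjacency matrix of Frobenius norm at most $\sqrt{2V_q}$. Hence $\mu(G)\le\sqrt{2V_q}+d_{q+1}=O(q)$ for every realization.

Conversely, choose $k\asymp q$ with $d_{2k}\ge k$. Apply Lemma 3 with $h=0$, $b=2k$ and $F$ the complete bipartite graph $K_{k,k}$. By Fact 2, the resulting network has $\mu\ge k$.

*Part (ii).* Let $F$ consist of the links of $G_1$ that meet $[p]$. It spans at most $p+V_p=o(N)$ nodes, and $|\mu(G_1)-\mu(F)|\le d_{p+1}$. Lemma 2 gives a realization $G$ that differs from $G_0$ in $o(N)$ links and has
$$|\mu(G)-\mu(G_1)|\le2d_{p+1}=o(\mu^*).$$

Suppose $\tau>4$. The changed links have a set $W'$ of $o(N)$ endpoints. Since $2d_ud_v\le d_u^2+d_v^2$ and $3\beta<1$,
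$$|X(G)-X(G_0)|\le2\sum_{u\in W'}d_u^3=o(N).$$
The denominator of $r$ equals $(2V_N)^{-1}\sum_{u,v}d_ud_v(d_u-d_v)^2$, which by (S1) is at least a constant times $N$. Thus $r$ changes by $o(1)$.

Suppose $2<\tau<4$. Here $r\to0$ for every realization. Degeneracy of $r$ in this range is familiar [12, 13], and we include the short estimate that we need. Charge each link to its endpoint of smaller label. By (S1) and $N^\beta\asymp q^{1+\beta}$,
$$X(G)\le2\sum_{u\le q}d_uV_{d_u}+2\sum_{u>q}d_u^3=O\big(N^\beta q^{3-\beta}+q^4\big)=O(N^{4/\tau}).$$
Also $X_0=O(N\log^2N+N^{4\beta-1})$. Both quantities are $o(N^{3\beta})$, whereas $\sum_ud_u^3\ge d_1^3\asymp N^{3\beta}$. $\square$

For $\tau\ne4$, every attainable assortativity is therefore shared, up to $o(1)$, by an asymptotically best network and an asymptotically worst one. Over all realizations, the upper envelope of $\mu$ as a function of $r$ becomes flat. The linear envelope seen in [1] may describe that paper's exchange rule at finite size, but it is not an asymptotic constraint on networks with these degrees.

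## IV. Analysis of the most stable networks

We now compute the optimum for scale-free degrees, and then consider preferential attachment and lighter tails.

### A. Scale-free degrees: the sharp optimum

The largest hubs compete for neighbours of high degree, whose labels are of order $L$. After rescaling, a neighbour with label $xL$ carries the weight
$$w_m(x)=\begin{cases}1/m,&2<\tau<3,\\ 1/(x^{-1/2}+m),&\tau=3,\\ x^\beta,&\tau>3,\end{cases}$$
where $m>0$ is a trial value of $\mu/L^\gamma$. Define
$$\Lambda_h(w)=\inf\Big\|\Big(\int_{S_i\cap S_j}w\,dx\Big)_{i,j\le h}\Big\|,\qquad \Lambda(w)=\sup_h\Lambda_h(w).$$
The infimum is over bounded measurable sets $S_j\subset(0,\infty)$ of measure $a_j$. Finally, put
$$m^*=\inf\{m>0:\Lambda(w_m)\le m\}.$$

**Theorem 2.** *For scale-free degrees, $0<m^*<\infty$ and*
$$\mu^*=(m^*+o(1))\,L^\gamma .$$
*The constant has the following properties.*

*(a) If $2<\tau<3$, then $m^*=\sqrt{a_1}$, so $\mu^*\sim\sqrt{d_1}$.*

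*(b) If $\tau=3$, then $m^*<\sqrt{a_1}$.*

*(c) If $\tau>3$, put*
$$\bar m=\sup_{k\ge1}\frac{(a_1+\dots+a_k)^{1+\beta}}{(1+\beta)k},\qquad Z=\sum_{l\ge1}(2l-1)^{-(\tau-1)} .$$
*Then $0.9\,\bar m<Z^{-\beta}\bar m\le m^*\le\bar m$. If the supremum is attained at $k=1$, then $m^*=\bar m$.*

For sampled degrees with $\Psi(t)\sim(c_0/t)^{\tau-1}$, it follows that $\mu^*/L^\gamma$ converges in distribution to $m^*$ evaluated at $a_j=\Gamma_j^{-\beta}$.

*Proof of the asymptotic formula.* Fix $h$ and $m$, put $\lambda=mL^\gamma$, and let $k_j=d_j+O(1)$ be integers. We claim that
$$\min\big\{\|M_\lambda(S)\|:\ S_j\subseteq\{h+1,\dots,N\},\ |S_j|=k_j\big\}=\big(\Lambda_h(w_m)+o(1)\big)L^\gamma, \tag{5}$$
and that the minimum is attained using labels at most $h+\sum_jk_j$.

For the second assertion, move $\bigcup_jS_j$ onto an initial segment of $\{h+1,\dots,N\}$, preserving order. No entry of $M_\lambda(S)$ increases. Since the entries are nonnegative, neither does the norm.

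For (5), identify node $h+k$ with the cell $((k-1)/L,k/L]$. Then
$$M_\lambda(S)_{ij}=L^\gamma\int_{S_i\cap S_j}w^{(N)}dx,\qquad w^{(N)}(x)=\frac{L^{1-\gamma}}{d_{h+\lceil Lx\rceil}+mL^\gamma}.$$
By (S3), $w^{(N)}\to w_m$ pointwise. These functions are nondecreasing, so on each bounded interval they are uniformly bounded and converge in mean. In particular, altering the sets by measure $o(1)$ inside a fixed interval alters the integrals by $o(1)$.

A discrete minimizer lies in a fixed bounded interval, and by (S2) its sets have measures $a_j+o(1)$. Correcting these measures proves "$\ge$" in (5). Conversely, a bounded set of measure $a_j$ is within measure $o(1)$ of a union of exactly $k_j$ cells in a fixed interval. This proves "$\le$".

Now suppose that $\mu^*\le mL^\gamma$ for infinitely many $N$. Lemma 1 and (5) give $\Lambda_h(w_m)\le m$ for every $h$, so $m\ge m^*$. Hence $\liminf\mu^*/L^\gamma\ge m^*$, and $m^*$ is finite by Theorem 1.

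Conversely, let $m>m^*$. There is $m'<m$ with $\Lambda(w_{m'})\le m'$. Since $w_m\le w_{m'}$, we have $\Lambda_h(w_m)<m$ for every $h$. Fix $h$ and put $b=h+V_h$, so that $b=O(L)$ and $d_b\to\infty$. For large $N$, (5) supplies sets that satisfy the hypotheses of Lemma 4. Apply Lemma 4, and then Lemma 3 with $p=\lfloor N/\log N\rfloor$ and the estimate (4). This gives
$$\mu^*\le mL^\gamma+3C_2(h+1)^{-\beta\gamma}L^\gamma+O_h(\log N).$$
Divide by $L^\gamma$, and let $N\to\infty$, $h\to\infty$ and $m\downarrow m^*$ in that order. We obtain $\limsup\mu^*/L^\gamma\le m^*$. Theorem 1 then shows that $m^*>0$. $\square$

### B. Three regimes: evaluating the constant

Write $\alpha_k=a_1+\dots+a_k$ and $\alpha_0=0$. By (S1), $\alpha_k=O(k^{1-\beta})$. For each of the weights $w=w_m$, we claim that
$$\int_0^{a_1}w\,dx\ \le\ \Lambda(w)\ \le\ \rho:=\sup_{k\ge1}\frac1k\int_0^{\alpha_k}w\,dx. \tag{6}$$
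The left side is $\Lambda_1(w)$, because $w$ is nondecreasing.

For the right side, it suffices to find disjoint sets $S_1,\dots,S_h$ whose *loads* $\rho_j=\int_{S_j}w$ are all at most $\rho$. We use the transfer argument of majorization theory [14]. Start with $S_j=(\alpha_{j-1},\alpha_j]$, for which $\rho_1+\dots+\rho_k\le k\rho$ for all $k$. If some load exceeds $\rho$, let $j$ be the first such index. Then $\rho_i<\rho$ for some $i<j$.

Choose $S'\subseteq S_i$ of measure $a_j\le a_i$. Exchange the leftmost portions of $S'$ and $S_j$ of measure $\theta$, letting $\theta$ grow from $0$ to $a_j$. The sum of the two loads is constant, and the load of $j$ moves continuously to a value below $\rho$. Stop when one of the two loads first equals $\rho$. The partial-sum inequalities still hold, and the number of loads equal to $\rho$ has increased. The process therefore ends with all loads at most $\rho$, which proves (6).

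*Proof of (a).* Since $\alpha_k\le ka_1$, both sides of (6) equal $a_1/m$. Thus $m^*=\sqrt{a_1}$.

*Proof of (b).* Put $m_0=\sqrt{a_1}$. Since $w_{m_0}<1/m_0$, each term of the supremum in (6) is strictly less than $m_0$. These terms tend to zero, so $\Lambda(w_{m_0})<m_0$. For $m<m_0$ we have $w_m\le(m_0/m)w_{m_0}$. Hence $\Lambda(w_m)\le m$ for some $m<m_0$.

*Proof of (c).* Here $m^*=\Lambda(x^\beta)$, so (6) gives the upper bound and the case of equality. For the lower bound, take admissible sets $S_1,\dots,S_k$. Let $\chi(x)$ count those that contain $x$, and let $x_l$ be the measure of $\{\chi\ge l\}$. Then $\sum_lx_l=\alpha_k$. The Rayleigh quotient of the all-ones vector is
$$\frac1k\int x^\beta\chi(x)^2dx=\frac1k\sum_l(2l-1)\int_{\chi\ge l}x^\beta dx\ \ge\ \frac{\sum_l(2l-1)x_l^{1+\beta}}{(1+\beta)k}\ \ge\ \frac{Z^{-\beta}\alpha_k^{1+\beta}}{(1+\beta)k}.$$
The last step is Hölder's inequality. Finally, $1<Z<\pi^2/8$ and $\beta<\frac12$, so $Z^{-\beta}>\sqrt8/\pi>0.9$. $\square$

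The exponent has a simple explanation. The largest hub needs about $L$ neighbours, and most of them can have degree only of order $L^{1-\beta}$. They can therefore be packed into no fewer than about $L^\beta$ cliques. This improves on the star value $\sqrt L$ in order of magnitude exactly when $\tau>3$.

### C. Preferential attachment: at most a constant gain

The standard growth model used in [1] has $\tau=3$. We can treat it without verifying (S1)–(S3). In the formulation of [6], step $n$ adds one node and one link, and an existing node of degree $k$ gains that link with probability $k/(2n-1)$. Consecutive nodes are then merged in groups of a fixed size.

Step $n$ multiplies the expectation of $k(k+1)(k+2)$ by $1+3/(2n-1)$. The degree of the $s$th node therefore has third moment $O((N/s)^{3/2})$, also after merging. By Markov's inequality, the expected number of nodes of degree at least $t$ is at most
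$$\sum_s\min\{1,\ C(N/s)^{3/2}t^{-3}\}=O(N/t^2).$$

Flaxman, Frieze and Fenner [6] proved that, for any $f\to\infty$, with probability tending to one, $\sqrt N/f\le d_1\le f\sqrt N$ and the largest adjacency eigenvalue is asymptotic to $\sqrt{d_1}$. The network as grown thus has $\mu\le fN^{1/4}$. On the other hand, with probability tending to one, (2) applies with $t=fN^{1/4}$. It shows that every simple network with the same degrees has $\mu\ge N^{1/4}/(4f^2)$. Since $f$ may grow arbitrarily slowly, rewiring improves the threshold by a factor that is bounded in probability.

### D. Lighter tails: stability independent of size

If the degree law has unbounded support, every triangle-free realization has $\mu\ge\sqrt{d_1}\to\infty$. With suitable wiring, the threshold can nevertheless stay away from zero.

**Theorem 3.** *Let the degrees be sampled from any law on the positive integers with finite mean. Consider the condition that, for some $\kappa>1$,*
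$$t\,\Psi(\kappa t)\le\Psi(t)\qquad\text{for all large }t. \tag{7}$$
*If (7) holds, there is a constant $C$ with $\Pr(\mu^*\le C)\to1$. If it fails, then $\limsup_N\Pr(\mu^*>C)\ge1-1/e$ for every $C$.*

*Proof.* Before the parity correction, let $n(t)$ be the number of degrees that are at least $t$, and let $v(t)$ be their sum.

Suppose (7) fails. For each large $\kappa$, choose $t\ge\kappa$ with $t\Psi(\kappa t)>\Psi(t)$, and take $N=\lceil1/\Psi(\kappa t)\rceil$. With probability at least $1-1/e$ we have $d_1\ge\kappa t$. Also $\mathbb E\,n(t)<2t$, so $n(t)\le\kappa t/2$ with probability at least $1-4/\kappa$. On both events, (2) gives
$$\mu^*(\mu^*+t+1)\ge\kappa t/2,$$
where the extra $1$ allows for the parity correction. Hence $\mu^*\ge\kappa/6$. Letting $\kappa\to\infty$, so that $N\to\infty$, proves the second assertion.

Now suppose (7) holds, and put $g(t)=\mathbb E[D;D\ge t]$. For large $t$, iterating (7) gives $\Psi(\kappa^lt)\le t^{-l}\Psi(t)$ and $\Psi(t)\le\kappa^3t^{-2}\Psi(t/\kappa^2)$. Therefore
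$$g(t)\le\sum_{l\ge0}\kappa^{l+1}t\,\Psi(\kappa^lt)\le2\kappa t\,\Psi(t)\le\frac{2\kappa^4}{t}\Psi(t/\kappa^2). \tag{8}$$
Fix $s$ with $g(s)<1/16$. Then fix an integer $T\ge4\kappa^4$ such that (8) holds for $t>T$ and $2s\,g(T+1)<1/16$. Take $T$ also larger than the least value of $D$ plus one. For large $N$, the parity correction then leaves the degrees above $T$ unchanged.

Use the representation of Sec. II A. By (1),
$$\lfloor N\Psi(t)/R\rfloor\le n(t)\le RN\Psi(t),\qquad v(t)\le RNg(t).$$
Moreover, $n(t)/N\to\Psi(t)$ and $v(t)/N\to g(t)$ almost surely for each fixed $t$. We claim that almost surely, for large $N$,
$$2v(t)\le n(t/\kappa^2)\qquad\text{for all integers }t>T. \tag{9}$$
For $t\ge4R^2\kappa^4$, this follows from (8) and the displayed bounds. For each of the finitely many remaining $t$, either $v(t)=0$ or (8) gives $2g(t)<\Psi(t/\kappa^2)$, and then the limits apply.

Apply Lemma 3 with $h=b=0$ and $p=n(T+1)$. If $i\le p$, then $i+V_i\le2v(d_i)$, so (9) gives $d_{i+V_i}\ge d_i/\kappa^2$. Thus $K\le\kappa^2$. Further, $\ell=p+V_p\le2v(T+1)$, so for large $N$
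$$V_\ell\le s\ell+v(s)+1<N/8 .$$
Condition (3) follows, and we conclude that $\mu^*\le3\kappa^2+2+T$. $\square$

Condition (7) holds for Poisson, geometric and stretched exponential tails. It holds for a lognormal tail with log-variance $\sigma^2$, with any $\kappa>e^{\sigma^2}$. It fails for every power law. More precisely, suppose $\Psi(t)\asymp\exp(-\theta(\log t)^a)$ with $a>1$ and $\theta>0$. Then
$$\log\frac{\Psi(t)}{\Psi(\kappa t)}\sim a\theta\log\kappa\,(\log t)^{a-1},$$
so (7) holds exactly when $a\ge2$.

## V. Conclusions

For scale-free degrees, the best critical coupling that link exchange can achieve is $(1+o(1))/(m^*L^\gamma)$. It has order $N^{-1/(2(\tau-1))}$ for $\tau\le3$ and order $N^{-1/(\tau-1)^2}$ for $\tau\ge3$. The worst has order $N^{-1/\tau}$. Both extremes can be approached from any starting network by changing a vanishing fraction of its links. For $\tau\ne4$, this leaves the assortativity asymptotically unchanged. For sampled degrees, a threshold independent of size is available exactly when (7) holds.

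These results are asymptotic and concern scalar node dynamics. For $\tau\ge3$ the constant $m^*$ is in general given by a variational problem rather than in closed form, although part (c) of Theorem 2 locates it within ten per cent when $\tau>3$. We have not settled the assortativity statement at $\tau=4$, or found the optimum for arbitrary, possibly dense, degree sequences.
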